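# Convexity for all real orbits in complexified Riemannian symmetric spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Kostant's non-linear convexity theorem [9] relates the polar and the horospherical coordinates on a Riemannian symmetric space $X=G/K$ of the non-compact type. In this paper we compare these coordinates on the complexification $X_{\mathbb C}=G_{\mathbb C}/K_{\mathbb C}$. As a result we determine the polar coordinates of every $G$-orbit in $X_{\mathbb C}$.

We first review what is known. Let $G=NAK$ be an Iwasawa decomposition, $\Sigma\subseteq\mathfrak a^*$ the restricted root system, $\mathcal W$ its Weyl group, and $x_o$ the base point. Put
$$\Omega=\{Y\in\mathfrak a:(\forall\alpha\in\Sigma)\ |\alpha(Y)|<\pi/2\},\qquad \operatorname{co}(Y)=\operatorname{conv}(\mathcal WY).$$
The *complex crown* is the domain $\Xi=G\exp(i\Omega).x_o$. It lies in $N_{\mathbb C}A_{\mathbb C}.x_o$, and its horospherical projection $a$ satisfies
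$$(\forall Y\in\Omega)\qquad \operatorname{Im}\log a(G\exp(iY).x_o)=\operatorname{co}(Y).\tag{1}$$
The inclusion "$\subseteq$" is due to Gindikin and Krötz [5], and equality to Krötz and Otto [13].

Polar coordinates are given by the categorical quotient $P\colon X_{\mathbb C}\to X_{\mathbb C}/\!/K_{\mathbb C}=\mathbb C^r$, where $r=\dim\mathfrak a$. Write $T(C)=A\exp(iC)$ for $C\subseteq\mathfrak a$. The main theorem of Krötz [10], conjectured in [12] and proved there for the Lorentz groups, says that
$$(\forall Y\in\Omega)\qquad P(G\exp(iY).x_o)\subseteq P(T(\operatorname{co}(Y)).x_o).\tag{2}$$
For $\mathrm{Sl}(2,\mathbb R)$ this is known to fail beyond $\overline\Omega$ (see [11]). It remains to decide whether (2) is an equality, and what replaces it for the other orbits.

Our first result is that the two projections agree on every orbit (cf. Theorem 2.1).

**Theorem 1.** *Let $z\in X_{\mathbb C}$ and $b\in A_{\mathbb C}$. Then $G.z$ meets the fiber of $P$ through $b.x_o$ if and only if it meets the horosphere $N_{\mathbb C}b.x_o$.*

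Thus (1) already gives equality in (2). To treat all orbits we may assume that $\mathfrak g$ is simple, since everything splits over the simple factors. Put $\Lambda=\{Y\in\mathfrak a:(\forall\alpha\in\Sigma)\ \alpha(Y)\in\pi\mathbb Z\}$. For $\ell\in\Lambda$ put $\Xi_\ell=G\exp(i(\ell+\Omega)).x_o$. These are finitely many copies of the crown. The main result is as follows (cf. Theorem 3.1 and Corollary 3.2).

**Theorem 2.** *Let $\mathfrak g$ be simple and non-compact. For every $z\in X_{\mathbb C}$ there is a convex set $C\subseteq\mathfrak a$ with*
$$P(G.z)=P(T(C).x_o).$$
*For $z=\exp(iY).x_o$ with arbitrary $Y\in\mathfrak a$ one can take*
$$C=\begin{cases}\{Y\}&\text{if } Y\in\frac12\Lambda,\\ \ell+\operatorname{co}(Y-\ell)&\text{if } Y\in(\ell+\overline\Omega)\setminus\frac12\Lambda,\ \ell\in\Lambda,\\ \mathfrak a&\text{otherwise.}\end{cases}$$
*Every orbit which meets neither $\exp(\frac i2\Lambda).x_o$ nor one of the closures $\overline{\Xi_\ell}$ is mapped onto $\mathbb C^r$.*

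For the remaining orbits, which lie in some $\partial\Xi_\ell$, the set $C$ is a polytope with certain faces removed. Theorem 3.1 says which ones. By Theorem 1, these results also extend (1) to all orbits.

For $G=\mathrm{Sl}(n,\mathbb C)$ the problem is to find the spectra of the matrices $gZg^*$. This was studied by Horn and Steinberg [8], Ballantine and Johnson [1], and Furtado and Johnson [4], and we claim no novelty for that group. The real congruences $gZg^t$ are discussed in Section 4.

A word on the method. The proof of (2) in [10] uses spherical functions; ours is geometric. A bounded vector field lets us translate the polar coordinate by any element of $A$, and near infinity the polar coordinate becomes the horospherical one. We then move along coroots, as Kostant does in [9], but now with respect to the affine Weyl group. At the boundary of the crown we use slices of the kind employed by Matsuki [14] and by Fels and Huckleberry [3]. Of (1) and (2), only the inclusion "$\subseteq$" in (1) is used.

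## 1. Basic facts on polar and horospherical coordinates

### 1.1. Notation

Let $\mathfrak g=\mathfrak k+\mathfrak p$ be a real semisimple Lie algebra with Cartan involution $\theta$, and let $\mathfrak a\subseteq\mathfrak p$ be maximal abelian. Fix a positive system $\Sigma^+$, with open chamber $\mathfrak a^+$ and $\mathfrak n=\sum_{\alpha\in\Sigma^+}\mathfrak g^\alpha$. The group $G_{\mathbb C}$ is simply connected, and $G,K,A,N,K_{\mathbb C},A_{\mathbb C},N_{\mathbb C}$ are the corresponding analytic subgroups. Put $M_{\mathbb C}=Z_{K_{\mathbb C}}(\mathfrak a)$. The complex bilinear Killing form is $\langle\cdot,\cdot\rangle$, and $\alpha^\vee\in\mathfrak a$ is the coroot of $\alpha$.

By [6, Ch. VII, Th. 8.5],
$$\Gamma:=\{Y\in\mathfrak a:\exp(iY)\in K_{\mathbb C}\}=\pi\sum_{\alpha\in\Sigma}\mathbb Z\alpha^\vee\subseteq\Lambda .$$
The group $\mathcal W_{\rm aff}=\mathcal W\ltimes\Gamma$ is generated by the reflections in the walls $\alpha=m\pi$, $m\in\mathbb Z$. Every closed alcove $\mathcal A$ is a fundamental domain for it. The set $2\Omega$ is the open star of the vertex $0$, and its $\Gamma$-translates are pairwise disjoint.

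For a face $F$ of $\operatorname{co}(Y)$, let $\mathfrak a_F$ be the linear space parallel to $F$. Put $\Sigma_F=\{\alpha:\alpha^\vee\in\mathfrak a_F\}$, with Weyl group $\mathcal W_F$. Then $\mathfrak a_F$ is spanned by coroots, and $F$ is the convex hull of one $\mathcal W_F$-orbit. If $Y$ is dominant, each face has a conjugate $F\ni Y$ for which $\Sigma_F$ has a basis of simple roots.

### 1.2. The quotient map

Let $-\mu_1,\dots,-\mu_r$ be the lowest weights of the fundamental spherical representations [7, Ch. V, §4]. The $\mu_j$ are positive multiples of the fundamental weights, and they form a basis of the characters of $A_{\mathbb C}/\exp(i\Gamma)$. The $K_{\mathbb C}$-bi-invariant matrix coefficients $p_j$ of these representations freely generate $\mathbb C[X_{\mathbb C}]^{K_{\mathbb C}}$. Thus $P=(p_1,\dots,p_r)$.

Abbreviate $P[\nu]=P(\exp(\nu).x_o)$ for $\nu\in\mathfrak a_{\mathbb C}$. We use the following facts (see [15] and [10, §1.2]).

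* The map $\nu\mapsto P[\nu]$ is open and identifies $\mathfrak a_{\mathbb C}/(\mathcal W\ltimes i\Gamma)$ with $\mathbb C^r$ as a complex space.
* For an open alcove $\mathcal A^\circ$, the map $(kM_{\mathbb C},\nu)\mapsto k\exp(\nu).x_o$ is a biholomorphism of $K_{\mathbb C}/M_{\mathbb C}\times(\mathfrak a+i\mathcal A^\circ)$ onto the dense open set $X^\circ_{\mathbb C}=P^{-1}(P[\mathfrak a+i\mathcal A^\circ])$.

For such $\nu$, the space $\mathfrak k_{\mathbb C}+\operatorname{Ad}(\exp\nu)\mathfrak k_{\mathbb C}$ is the orthogonal complement of $\mathfrak a_{\mathbb C}$. Hence at $z=k\exp(\nu).x_o$ we have, for $\xi\in\mathfrak a_{\mathbb C}$ and $\eta\in\mathfrak g_{\mathbb C}$,
$$\tfrac{d}{dt}\big|_{0}\langle\xi,\nu(\exp(t\eta).z)\rangle=\langle\operatorname{Ad}(k)\xi,\eta\rangle.\tag{1.2.1}$$

### 1.3. The horospherical projection

Let $f_j$ be the component of $p_j$ belonging to the lowest weight. We normalize so that $f_j(nb.x_o)=b^{-\mu_j}$ for $n\in N_{\mathbb C}$ and $b\in A_{\mathbb C}$, and put $f=(f_1,\dots,f_r)$.

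The open set $N_{\mathbb C}A_{\mathbb C}.x_o$ equals $\{f_1\cdots f_r\ne0\}$. Indeed, the ideal of its complement contains a highest weight vector, and such a vector is a monomial in the $f_j$. On this set, $\log a(nb.x_o)=\log b$ is holomorphic and defined modulo $i\Gamma$.

For $H\in\mathfrak a$ put
$$\Phi_H(z)=\big(e^{-\mu_j(H)}p_j(\exp(-H).z)\big)_{1\le j\le r}.$$
Expansion into weight components shows that the $\Phi_H$ with $H\in\overline{\mathfrak a^+}$ are locally uniformly bounded. It also shows that
$$\Phi_H\to f\quad\text{locally uniformly as }\min_{\alpha\in\Sigma^+}\alpha(H)\to\infty.\tag{1.3.1}$$

Our main object is the $\Gamma$-invariant set
$$S(z)=\{Y\in\mathfrak a: G.z\cap N_{\mathbb C}\exp(iY).x_o\ne\emptyset\}.$$
It is the image of $G.z\cap N_{\mathbb C}A_{\mathbb C}.x_o$ under $\operatorname{Im}\log a$. As $N_{\mathbb C}=N\exp(i\mathfrak n)$, we have $Y\in S(z)$ if and only if $G.z$ contains a point $\exp(iE)\exp(iY).x_o$ with $E\in\mathfrak n$. Let $\mathfrak a_E$ be the span of those $\alpha^\vee$ for which the $\mathfrak g^\alpha$-component of $E$ is non-zero.

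**Lemma 1.3.1.** *Let $z=\exp(iE)\exp(iY).x_o$. The differential of $G\ni g\mapsto\operatorname{Im}\log a(g.z)$ at $\mathbf 1$ has image $\mathfrak a_E$. In particular, every vector of $\mathfrak a_E$ is tangent at $Y$ to a smooth two-sided curve in $S(z)$.*

*Proof.* Since $\mathfrak a$ is orthogonal to $\mathfrak n_{\mathbb C}+\mathfrak k_{\mathbb C}$, we have for $\xi\in\mathfrak a$ and $\eta\in\mathfrak g_{\mathbb C}$
$$\tfrac{d}{dt}\big|_{0}\langle\xi,\log a(\exp(t\eta).z)\rangle=\langle e^{i\operatorname{ad}E}\xi,\eta\rangle.\tag{1.3.2}$$
This is real for all $\eta\in\mathfrak g$ if and only if $e^{2i\operatorname{ad}E}\xi=\xi$. As $\operatorname{ad}E$ is nilpotent, that means $[E,\xi]=0$, i.e. $\xi\perp\mathfrak a_E$. ∎

By continuity of $\log a$, we also have:
$$\text{if }z_j\to z,\text{ then each point of }S(z)\text{ is a limit of points of }S(z_j).\tag{1.3.3}$$

**Lemma 1.3.2.** *Let $z=\lim z_j$ with $z_j\in G\exp(iY_j).x_o$, $Y_j\in\overline\Omega$ and $Y_j\to Y$. Then $S(z)\subseteq\Gamma+\operatorname{co}(Y)$.*

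*Proof.* If all $Y_j$ lie in $\Omega$, combine (1.3.3) with the inclusion "$\subseteq$" in (1). This settles in particular the points $\exp(iY).x_o$ with $Y\in\overline\Omega$. A second application of (1.3.3) gives the general case. ∎

### 1.4. Translations and subspaces

For $\ell\in\Lambda$ the element $\exp(i\ell)$ normalizes $K_{\mathbb C}$. So $g.x_o\mapsto g\exp(i\ell).x_o$ is a $G_{\mathbb C}$-equivariant automorphism of $X_{\mathbb C}$. It maps $\Xi$ to $\Xi_\ell$ and replaces $S(z)$ by $\ell+S(z)$. We call it *translation by $\ell$*.

Let $\mathfrak a'\subseteq\mathfrak a$ be spanned by coroots, and let $\mathfrak g'$ be generated by the $\mathfrak g^\alpha$ with $\alpha^\vee\in\mathfrak a'$. This is a $\theta$-stable semisimple subalgebra with Cartan subspace $\mathfrak a'$. Objects attached to it carry a prime. For $\mathfrak a'=\mathfrak a_F$ we write $\mathfrak g'=\mathfrak g_F$.

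If $Y_0\in\mathfrak a$ is orthogonal to $\mathfrak a'$, then
$$\iota\colon X'_{\mathbb C}\to X_{\mathbb C},\qquad g.x_o'\mapsto\exp(iY_0)g.x_o$$
is $G'_{\mathbb C}$-equivariant. The map $P\circ\iota$ factors through $P'$, and $Y_0+S'(z')\subseteq S(\iota(z'))$.

## 2. The comparison theorem

In this section $\mathfrak g$ is semisimple. Theorem 1 can be restated as follows.

**Theorem 2.1.** *For $z\in X_{\mathbb C}$ and $H,Y\in\mathfrak a$ one has $P[H+iY]\in P(G.z)$ if and only if $Y\in S(z)$.*

Since $P(G.z)$ is connected, we obtain:

**Corollary 2.2.** *The set $S(z)$ is $\mathcal W_{\rm aff}$-invariant, and its intersection with any closed alcove is connected.* ∎

### 2.1. Moving the real part

**Lemma 2.1.1.** *Let $P(z)=P[\nu]$ and $H\in\mathfrak a$. Then there is a $g\in G$ with $P(g.z)=P[\nu+H]$ and $\operatorname{dist}(x_o,g.x_o)\le|H|$.*

*Proof.* Assume first that $\operatorname{Im}\nu$ lies in an open alcove, so that $z\in X_{\mathbb C}^\circ$. Let $U<G_{\mathbb C}$ be the compact group with Lie algebra $\mathfrak k+i\mathfrak p$. Let $Q$ be the parabolic subgroup $Z_{G_{\mathbb C}}(\mathfrak a)N_{\mathbb C}$. Then $G_{\mathbb C}=UQ$, and $U\cap Q$ centralizes $\mathfrak a$.

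For $y=k\exp(\nu(y)).x_o\in X^\circ_{\mathbb C}$ write $k=uq$ with $u\in U$, $q\in Q$. Let $\eta(y)$ be the $\mathfrak p$-component of $\operatorname{Ad}(u)H\in i\mathfrak k+\mathfrak p$. Then $\eta\colon X_{\mathbb C}^\circ\to\mathfrak p$ is well defined and smooth, and $|\eta|\le|H|$. For $\xi\in\mathfrak a_{\mathbb C}$ we have $\operatorname{Ad}(k)\xi\in\mathfrak p_{\mathbb C}$ and $\operatorname{Ad}(q)\xi\in\xi+\mathfrak n_{\mathbb C}$. Therefore
$$\langle\operatorname{Ad}(k)\xi,\eta(y)\rangle=\langle\operatorname{Ad}(k)\xi,\operatorname{Ad}(u)H\rangle=\langle\operatorname{Ad}(q)\xi,H\rangle=\langle\xi,H\rangle .$$

Solve $\dot g\,g^{-1}=\eta(g.z)$ in $G$ with $g(0)=\mathbf 1$. By (1.2.1), $\nu(g(t).z)=\nu+tH$. The curve $g(t)^{-1}.x_o$ has speed at most $|H|$. So for bounded $t$, the element $g(t)$ stays in a compact subset of $G$, and $g(t).z$ stays in a compact subset of $X^\circ_{\mathbb C}$. Hence the solution exists up to $t=1$, and $g(1)$ has the required properties.

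In general choose $z_j\in X_{\mathbb C}^\circ$ with $z_j\to z$. As $P[\cdot]$ is open, $P(z_j)=P[\nu_j]$ with $\nu_j\to\nu$. The elements $g_j$ given by the first case lie in a compact set. Any limit point of them will do. ∎

### 2.2. Proof of Theorem 2.1

Fix $H_0\in\mathfrak a^+$. By Lemma 2.1.1, the condition $P[H+iY]\in P(G.z)$ does not depend on $H$.

*Necessity.* We may assume that $P(z)=P[iY]$. Lemma 2.1.1 and $G=KAK$ give, for each $t>0$, elements $k_t\in K$ and $H_t\in\overline{\mathfrak a^+}$ with
$$|H_t|\le t|H_0|,\qquad P(\exp(-H_t)k_t.z)=P[-tH_0+iY].$$
Put $D_t=H_t-tH_0$. By (1.3.1),
$$e^{\mu_j(D_t)}\,\Phi_{H_t}(k_t.z)_j=\Phi_{tH_0}(\exp(iY).x_o)_j\longrightarrow e^{-i\mu_j(Y)}.\tag{2.2.1}$$
Since $\Phi_{H_t}(k_t.z)$ is bounded, each $\mu_j(D_t)$ is bounded below as $t\to\infty$.

On the other hand $\langle H_0,D_t\rangle\le0$, and $\langle H_0,\cdot\rangle$ is a combination of the $\mu_j$ with positive coefficients. Hence $D_t$ is bounded. Along a sequence $t\to\infty$ we get $D_t\to D$ and $k_t\to k$. Now (1.3.1) and (2.2.1) yield $f_j(k.z)=e^{-\mu_j(D+iY)}$ for all $j$. Thus $k.z\in N_{\mathbb C}\exp(D+iY).x_o$, and $Y\in S(z)$.

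*Sufficiency.* We may assume that $z=\exp(iE)\exp(iY).x_o$, and the case $E=0$ is trivial. Apply §1.4 with $\mathfrak a'=\mathfrak a_E$, taking for $Y_0$ the component of $Y$ orthogonal to $\mathfrak a_E$. This reduces us to the case $\mathfrak a_E=\mathfrak a$. By Lemma 1.3.1, the map
$$G\times\mathfrak a\to\mathbb C^r,\qquad(g,H)\mapsto f(g.z)-f(\exp(H+iY).x_o)$$
is then a submersion at its zero $(\mathbf 1,0)$.

Such a zero persists under small uniform perturbations, by Brouwer's theorem. So by (1.3.1), for large $t$ there is a pair $(g,H)$ with $\Phi_{tH_0}(g.z)=\Phi_{tH_0}(\exp(H+iY).x_o)$. This says that $P(\exp(-tH_0)g.z)=P[H-tH_0+iY]$. ∎

## 3. The convexity theorem

For $Y\in\mathfrak a$, the involution of $\mathfrak g_{\mathbb C}$ attached to the point $\exp(iY).x_o$ is $\tau_Y=e^{2i\operatorname{ad}Y}\theta$. Put
$$\mathfrak h_Y=\{V\in\mathfrak g:\tau_YV=V\},\qquad\mathfrak q_Y=\{V\in\mathfrak g:\tau_YV=-V\}.$$
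The analytic subgroup $H_Y$ with Lie algebra $\mathfrak h_Y$ fixes $\exp(iY).x_o$.

**Theorem 3.1.** *Let $\mathfrak g$ be simple and non-compact, and let $z\in X_{\mathbb C}$. Then $P(G.z)=P(T(C).x_o)$, where $C$ is the following convex set.*

1. *If $z\in G\exp(iY).x_o$ with $Y\in\frac12\Lambda$, then $C=\{Y\}$.*
2. *Suppose that $z\in\overline{\Xi_\ell}$ is not as in 1. Then there is a $Y\in\overline\Omega\setminus\{0\}$ such that $C=\ell+C_0$, where $C_0$ is $\mathcal W$-invariant and*
$$\operatorname{int}\operatorname{co}(Y)\subseteq C_0\subseteq\operatorname{co}(Y).$$
*Let $F\ni Y$ be a face of $\operatorname{co}(Y)$. If $G.z$ contains a point $\exp(iV)\exp(i(\ell+Y)).x_o$ with $V\in\mathfrak q_Y\cap\mathfrak g_F$ nilpotent, then $C_0$ contains the relative interior of $F$. Otherwise $C_0\cap F=\emptyset$.*
3. *In all other cases $C=\mathfrak a$, that is, $P(G.z)=\mathbb C^r$.*

**Corollary 3.2.** *For $z=\exp(iY).x_o$ the set $C$ is as displayed in Theorem 2. In particular, for every $Y\in\Omega$,*
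$$P(G\exp(iY).x_o)=P(T(\operatorname{co}(Y)).x_o).$$

A fiber of $P$ through a regular semisimple point is a single $K_{\mathbb C}$-orbit. So $K_{\mathbb C}G\exp(iY).x_o$ and $K_{\mathbb C}T(\operatorname{co}(Y)).x_o$ have the same regular semisimple points. One cannot drop regularity here: for $0\neq Y\in\Omega$, the point $x_o$ lies only in the second set.

### 3.1. Reduction to rank one

Call a $\mathcal W_{\rm aff}$-invariant set $S\subseteq\mathfrak a$ *saturated* if it has the following property. Whenever $Y\in S$, $\alpha\in\Sigma$, $m\in\mathbb Z$ and $|\alpha(Y)-m\pi|<\pi/2$, the set $S$ contains the segment from $Y$ to its mirror image in the wall $\alpha=m\pi$. Translates of saturated sets by $\Lambda$ are saturated.

**Proposition 3.1.1.** *For every $z\in X_{\mathbb C}$ the set $S(z)$ is saturated.*

*Proof.* By Corollary 2.2 we may assume that $\alpha\in\{\alpha_0,2\alpha_0\}$ with $\alpha_0$ simple. Let $N^\sharp$ be the subgroup belonging to the positive roots not proportional to $\alpha_0$. Moving $z$ in its orbit, we can write $z=n^\sharp\exp(iE)\exp(iY).x_o$ with $n^\sharp\in N^\sharp_{\mathbb C}$ and $E\in\mathfrak g^{\alpha_0}+\mathfrak g^{2\alpha_0}$.

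The element $E$ lies in a $\theta$-stable subalgebra $\mathfrak{su}(1,d)$, generated by root vectors, with Cartan subspace $\mathbb R\alpha^\vee$. Here $d=1$ if $2\alpha_0\notin\Sigma$. Otherwise $d=2$, by Helgason's $\mathrm{SU}(2,1)$-reduction [6, Ch. IX, Th. 3.1]. The corresponding group normalizes $N^\sharp_{\mathbb C}$ and centralizes $\ker\alpha$. Using the map $\iota$ for this subalgebra, we are reduced to $G=\mathrm{SU}(1,d)$.

Let $[\cdot,\cdot]$ be the Hermitian form of signature $(1,d)$, and let $\beta$ be the long positive root. We realize $X_{\mathbb C}$ as the set of rank one idempotents $z=[\cdot,w]v$ with $[v,w]=1$. Up to a positive constant, $f(z)=[ze_0,e_0]$, where $e_0$ is an $N$-fixed null vector. Moreover $\mu_1=\beta$, and $G$ is transitive on null lines. Hence $y$ belongs to $\Theta:=\beta(S(z))$ if and only if
$$[e,w][v,e]\in\mathbb R_{>0}\,e^{-iy}\quad\text{for some null vector }e.$$
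If $v$ and $w$ are proportional, then $\Theta\subseteq\pi\mathbb Z$, and all the segments in question are points.

Otherwise put $A_v=[v,v]$ and $A_w=[w,w]$. The condition means that, for some $\rho>0$, there is a null vector which is orthogonal to $u=w-\rho e^{iy}v$ but not to $v$. We have
$$[u,u]=\rho\,\big(h(\rho)-2\cos y\big),\qquad h(\rho)=A_v\rho+A_w/\rho .$$
The range of $h$ is an interval. It is unbounded above if it contains a positive number, and unbounded below if it contains a negative one.

*Case $d=1$.* The required null vector exists exactly when $[u,u]=0$. So $y\in\Theta$ if and only if $2\cos y$ is a value of $h$. Hence if $y\in\Theta$ and $\cos y\ne0$, then $\Theta$ contains every $y'$ with $\cos y'/\cos y\ge1$. This is the assertion.

*Case $d=2$.* Here $[u,u]\le0$ is necessary. The condition $[u,u]<0$ is sufficient, because $u^\perp$ is then spanned by null vectors. So $y\in\Theta$ implies $y'\in\Theta$ whenever $\cos y'>\cos y$. If moreover $\cos y<0$, then $h$ is unbounded below and $\Theta=\mathbb R$.

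The first statement gives the assertion for $\alpha=\beta/2$, and for $\alpha=\beta$ with $m$ even. The second gives it for $\alpha=\beta$ with $m$ odd. ∎

### 3.2. Saturated sets

In this subsection $\Sigma$ is irreducible, but possibly non-reduced.

**Lemma 3.2.1.** *Let $\Delta\subseteq\mathfrak a^*$ be a subgroup not containing $\Sigma$. Then every root in $\Delta$ is non-orthogonal to a root outside $\Delta$, and is a difference of two roots outside $\Delta$.*

*Proof.* If $\gamma\in\Delta$ and $\alpha\notin\Delta$ are roots with $\langle\alpha,\gamma\rangle>0$, then $\gamma=\alpha-(\alpha-\gamma)$ is such a difference. Let $\Sigma_1$ consist of the roots orthogonal to $\Sigma\setminus\Delta$. By what was just shown, $\Sigma_1$ is orthogonal to $\Sigma\setminus\Sigma_1$. Hence $\Sigma_1=\emptyset$. ∎

In particular, the roots which do not vanish on a given non-zero vector span $\mathfrak a^*$. It follows that
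$$\overline\Omega\cap(\ell+\overline\Omega)\subseteq\{\ell/2\}\qquad(0\ne\ell\in\Lambda).\tag{3.2.1}$$
Indeed, a point $Y$ of this intersection satisfies $\alpha(Y)=\alpha(\ell)/2$ whenever $\alpha(\ell)\ne0$.

For $Y\in\mathfrak a$ define
$$\Psi(Y)=\{\alpha\in\Sigma:\alpha(Y)\in\,]0,\tfrac\pi2[\,+\pi\mathbb Z\},\qquad Y^\flat=\sum_{\alpha\in\Psi(Y)}\alpha^\vee .$$
Let $S$ be saturated. Using one segment after another, we find for each $Y$ a $\delta>0$ such that
$$Y'\in S,\quad|Y'-Y|<\delta,\quad0\le t_\alpha\le\delta\quad\Longrightarrow\quad Y'-\sum_{\alpha\in\Psi(Y)}t_\alpha\alpha^\vee\in S.\tag{3.2.2}$$

**Lemma 3.2.2.** *Let $Y\notin\frac12\Lambda$. Suppose that $0\ne\xi\in\mathfrak a$ satisfies $\alpha(\xi)\ge0$ for all $\alpha\in\Psi(Y)$. Then:*

1. *$\gamma(Y^\flat)>0$ for every root $\gamma$ with $\gamma(\xi)>0$ and $\gamma(Y)\in\frac\pi2+\pi\mathbb Z$.*
2. *$Y\in\Lambda+\overline\Omega$.*

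*Proof.* 1. Suppose that $\alpha\in\Psi(Y)$ and $\langle\alpha,\gamma\rangle<0$. Then $-(\alpha+\gamma)$ belongs to $\Psi(Y)$ and is negative on $\xi$, which is impossible. So $\gamma(\alpha^\vee)\ge0$ for all $\alpha\in\Psi(Y)$. One of these numbers is non-zero, by Lemma 3.2.1 with $\Delta=\{\lambda:\lambda(Y)\in\frac\pi2\mathbb Z\}$.

2\. Let $R=\{\gamma\in\Sigma:\gamma(\xi)>0\}$. By hypothesis, $\gamma(Y)\in[0,\frac\pi2]+\pi\mathbb Z$ for $\gamma\in R$. If $\gamma(Y)\in\pi\mathbb Z$, then the reflection $s_\gamma$ preserves $\Psi(Y)$, so $\gamma(Y^\flat)=0$. Together with 1., this shows that for small $\varepsilon>0$
$$\gamma(Y-\varepsilon Y^\flat)\in[0,\tfrac\pi2[\,+\pi\mathbb Z\qquad(\gamma\in R).$$

Choose a basis of $\Sigma$ for which $\xi$ is dominant. Choose $Y'\in Y-\varepsilon Y^\flat+\Lambda$ on which all simple roots take values in $[-\frac\pi2,\frac\pi2[$. Then the simple roots in $R$ take values in $[0,\frac\pi2[$ on $Y'$.

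Suppose that $\gamma,\gamma'\in R$ differ by a simple root and that $\gamma(Y')\in[0,\frac\pi2[$. Then $\gamma'(Y')\in[-\frac\pi2,\pi[$, and hence $\gamma'(Y')\in[0,\frac\pi2[$. Every element of $R$ is linked to the highest root, within $R$, by successive additions of simple roots. So all of $R$ takes values in $[0,\frac\pi2[$ on $Y'$.

By Lemma 3.2.1, each root outside $\pm R$ is a difference of two elements of $R$. Thus $Y'\in\Omega$. Now let $\varepsilon\to0$. ∎

Define the open set
$$\mathcal D=\mathfrak a\setminus\big(\tfrac12\Lambda\cup(\Lambda+\overline\Omega)\big).$$

**Proposition 3.2.3.** *Let $S$ be saturated.*

1. *If $Y\in(S\cap\overline\Omega)\setminus\frac12\Lambda$, then $\operatorname{co}(Y)\subseteq S$.*
2. *If $S$ meets $\mathcal D$, then $S=\mathfrak a$.*

*Proof.* 1. Take $Y$ dominant. If a simple root had the value $\pi/2$ on $Y$, the bound on the highest root would force all other simple roots to vanish on $Y$. This would give $Y\in\frac12\Lambda$. So all simple roots are $<\pi/2$ on $Y$.

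It suffices to show that $S$ contains the relative interior of each face $F\ni Y$ for which $\Sigma_F$ has a basis of simple roots. No irreducible component of $\Sigma_F$ vanishes on $Y$, so each component meets $\Psi(Y)$. Put
$$Y_\varepsilon=Y-\varepsilon\sum_{\alpha\in\Psi(Y)\cap\Sigma_F}\alpha^\vee .$$
For small $\varepsilon>0$ we have $Y_\varepsilon\in S$ by (3.2.2). Apply Lemma 3.2.2(1) to each component, with $\xi$ the projection of $Y$. It gives $|\gamma(Y_\varepsilon)|<\pi/2$ for all $\gamma\in\Sigma_F$.

We claim that $\Pi_\varepsilon=\operatorname{conv}(\mathcal W_FY_\varepsilon)$ lies in $S$. Its vertices do. A face of positive dimension is stable under some reflection $s_\gamma$, $\gamma\in\Sigma_F$, which acts non-trivially on it. So it is a union of chords $[Y',s_\gamma Y']$ with $Y'$ in a smaller face. As $|\gamma(Y')|<\pi/2$, the claim follows by induction on the dimension.

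The polytopes $\Pi_\varepsilon$ lie in the affine hull of $F$ and converge to $F$. Hence they cover its relative interior.

2\. Let $Y\in\mathcal D$. By Lemma 3.2.2(2), the coroots of $\Psi(Y)$ lie in no closed half-space, so they span $\mathfrak a$ positively. By (3.2.2), a small ball around $Y$ is contained in $S$ as soon as it meets $S$. Thus $S\cap\mathcal D$ is open and closed in $\mathcal D$.

An alcove $\mathcal A$ meets $\ell+\overline\Omega$ only if $\ell$ is one of its vertices. In that case the intersection consists of the points whose barycentric coordinate at $\ell$ is $\ge\frac12$. So $\mathcal A\setminus(\Lambda+\overline\Omega)$ is convex and relatively open in $\mathcal A$.

Removing the finite set $\mathcal A\cap\frac12\Lambda$ leaves it connected if $r\ge2$. For type $BC_1$ the result is an interval. Type $A_1$ does not occur, as $\mathcal D=\emptyset$ there. By $\mathcal W_{\rm aff}$-invariance we conclude that $\mathcal D\subseteq S$.

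Next let $Y\in\partial\Omega\setminus\frac12\Lambda$. Lemma 3.2.2(1) with $\xi=Y$ shows that $Y+\varepsilon Y^\flat\notin\overline\Omega$. By (3.2.1), this point lies in $\mathcal D$ for small $\varepsilon>0$. So $Y\in S$ by (3.2.2).

Such $Y$ are dense in $\partial\Omega$, and every point of $\Omega$ is interior to $\operatorname{co}(Y')$ for some $Y'\in\partial\Omega$. So 1. gives $\Omega\subseteq S$. Translating by $\Lambda$, we get $\mathfrak a\setminus\frac12\Lambda\subseteq S$.

Finally let $Y\in\frac12\Lambda$. There are roots $\alpha,\beta,\alpha+\beta$, possibly with $\alpha=\beta$. One of them, say $\gamma$, has $\gamma(Y)\in\pi\mathbb Z$. Then $Y$ is the midpoint of the segment with endpoints $Y\pm\varepsilon\gamma^\vee$, which lies in $S$. ∎

### 3.3. The closed crown

In this subsection $\mathfrak g$ is semisimple.

**Lemma 3.3.1.** *If $S(z)\subseteq\Gamma+\overline\Omega$, then $\overline{G.z}$ contains a point $\exp(iY).x_o$ with $Y\in\overline\Omega$.*

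*Proof.* By Theorem 2.1, $G.z$ lies in the open set $\widehat X=P^{-1}(P[\mathfrak a+2i\Omega])$. The function $\frac12\langle\nu,\nu\rangle$ on $\mathfrak a+2i\Omega$ defines a $K_{\mathbb C}$-invariant holomorphic function $\varphi$ on $\widehat X$. Define $L\colon\widehat X\to\mathfrak p_{\mathbb C}$ by
$$\langle L(y),\eta\rangle=\tfrac d{dt}\big|_0\varphi(\exp(t\eta).y)\qquad(\eta\in\mathfrak p_{\mathbb C}).$$
By (1.2.1), $L(k\exp(\nu).x_o)=\operatorname{Ad}(k)\nu$ on $X_{\mathbb C}^\circ$. By density, the following holds whenever $P(y)=P[\nu]$ with $\nu\in\mathfrak a+2i\Omega$:
$$y=\exp(L(y)).x_o,\qquad2\varphi(y)=\langle L(y),L(y)\rangle,\qquad\operatorname{spec}\operatorname{ad}L(y)=\operatorname{spec}\operatorname{ad}\nu .$$

The smooth function $u(gK)=\operatorname{Re}\varphi(g^{-1}.z)$ on $X$ is bounded below. Its gradient has norm $|\operatorname{Re}L(g^{-1}.z)|$. By Ekeland's principle [2], the gradient tends to zero along some sequence. So there are $z_j\in G.z$ with $\operatorname{Re}L(z_j)\to0$.

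Since $|\operatorname{Im}L|^2=|\operatorname{Re}L|^2-2\operatorname{Re}\varphi$, the sequence $L(z_j)$ is bounded. A subsequence converges to $i\operatorname{Ad}(k)Y$ with $k\in K$ and $Y\in\mathfrak a$. The statement on spectra gives $Y\in\overline\Omega$, and $z_j\to k\exp(iY).x_o$. ∎

Fix $Y\in\overline\Omega$ and put $p=\exp(iY).x_o$. Let $\mathfrak g_0$ and $\mathfrak g_+$ be the eigenspaces of $\operatorname{ad}Y$ for $0$ and $\pi/2$. Then
$$\mathfrak h_Y=(\mathfrak g_0\cap\mathfrak k)+(1-\theta)\mathfrak g_+,\qquad\mathfrak q_Y=(\mathfrak g_0\cap\mathfrak p)+(1+\theta)\mathfrak g_+ .$$
Their sum is the fixed algebra in $\mathfrak g$ of $s=e^{4i\operatorname{ad}Y}=\tau_Y\overline{\tau_Y}$.

Let $V\in\mathfrak q_Y$ be nilpotent. By Jacobson–Morozov, $[\eta,V]=V$ for some $\eta\in\mathfrak g$. Projecting first to the fixed algebra of $s$ and then to $\mathfrak h_Y$, we may take $\eta\in\mathfrak h_Y$. Consequently
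$$\exp(it\operatorname{Ad}(h)V).p\in G\exp(iV).p\qquad(t>0,\ h\in H_Y).\tag{3.3.1}$$

**Lemma 3.3.2.** *Suppose that $S(z)\subseteq\Gamma+\overline\Omega$ and $p\in\overline{G.z}$. Then:*

1. *$G.z$ contains a point $\exp(iV).p$ with $V\in\mathfrak q_Y$ nilpotent.*
2. *$z\in\overline\Xi$, and $Y\in\overline{S(z)}\subseteq\Gamma+\operatorname{co}(Y)$.*

*Proof.* 1. With respect to $\operatorname{Im}\langle\cdot,\cdot\rangle$, the orthogonal complement of $\mathfrak g+\mathfrak g_{\mathbb C}^{\tau_Y}$ is $\mathfrak q_Y$. The Killing form is non-degenerate on $\mathfrak q_Y$, so $\mathfrak g+i\mathfrak q_Y+\mathfrak g^{\tau_Y}_{\mathbb C}=\mathfrak g_{\mathbb C}$. Hence the map $(g,V)\mapsto g\exp(iV).p$ on $G\times\mathfrak q_Y$ is a submersion at $(\mathbf 1,0)$. Therefore $G.z$ contains points $\exp(iV).p$ with $V$ arbitrarily small.

For $y=g.x_o\in X_{\mathbb C}$ put $\tau(y)=\operatorname{Ad}(g)\theta\operatorname{Ad}(g)^{-1}$. The spectrum of $\tau(y)\overline{\tau(y)}$ is constant on $\overline{G.z}$. This operator equals $s$ at $p$, and $e^{4i\operatorname{ad}V}s$ at $\exp(iV).p$. As $\operatorname{ad}V$ is small and commutes with $s$, it must be nilpotent.

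2\. Let $\Sigma_*=\{\beta\in\Sigma:\beta(Y)=\pi/2\}$ and $Y_*=\sum_{\beta\in\Sigma_*}\beta^\vee$. The element $Y_*$ is central in $\mathfrak g_0$, because the reflections fixing $Y$ permute $\Sigma_*$. Moreover $\beta(Y_*)>0$ for $\beta\in\Sigma_*$, because no sum of two elements of $\Sigma_*$ is a root.

By (3.3.1) and (1.3.2), the set $S(z)$ contains a curve $Y+t\operatorname{pr}_{\mathfrak a}\operatorname{Ad}(h)V+O(t^2)$, $t>0$, for each $h\in H_Y$. For small $t$ this curve lies in $\overline\Omega$. Hence
$$\langle\operatorname{Ad}(h)V,Y_*\rangle\le0\qquad(h\in H_Y).$$

For $\delta>0$ put $V_\delta=V-\delta Y_*\in\mathfrak q_Y$. Write $h=\exp(\eta)k$ with $\eta\in\mathfrak h_Y\cap\mathfrak p$ and $k\in\exp(\mathfrak g_0\cap\mathfrak k)$. With $\|\cdot\|^2=-\langle\cdot,\theta\,\cdot\rangle$ we get
$$\langle\operatorname{Ad}(h)V_\delta,Y_*\rangle\le-\delta\langle\cosh(\operatorname{ad}\eta)Y_*,Y_*\rangle\le-\tfrac\delta2\|[\eta,Y_*]\|^2 .$$
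As $\operatorname{ad}Y_*$ is injective on $\mathfrak h_Y\cap\mathfrak p$, the left side attains its maximum at some $h_\delta\in H_Y$.

Put $V'_\delta=\operatorname{Ad}(h_\delta)V_\delta$. The first order condition gives $[V'_\delta,Y_*]=0$, so $V'_\delta\in\mathfrak g_0\cap\mathfrak p$. Changing $h_\delta$ by an element of $\exp(\mathfrak g_0\cap\mathfrak k)$, we may assume that $V'_\delta\in\mathfrak a$.

For $\beta\in\Sigma_*$ and $0\ne\eta\in\mathfrak g^\beta$, the second derivative in the direction $\eta-\theta\eta$ equals
$$\beta(V'_\delta)\,\beta(Y_*)\,\|\eta+\theta\eta\|^2 .$$
Hence $\beta(V'_\delta)\le0$. Further $V'_\delta\to0$ as $\delta\to0$, because $\operatorname{ad}V'_\delta$ and $\operatorname{ad}V_\delta$ have the same eigenvalues. So $Y+V'_\delta\in\overline\Omega$ for small $\delta$, and
$$\exp(iV).p=\lim_{\delta\to0}h_\delta^{-1}\exp(i(Y+V'_\delta)).x_o .$$
Thus $z\in\overline\Xi$, and Lemma 1.3.2 gives $S(z)\subseteq\Gamma+\operatorname{co}(Y)$. Finally, $Y\in\overline{S(z)}$ by (1.3.3). ∎

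### 3.4. Proof of Theorem 3.1

By Theorem 2.1 it suffices to determine $S=S(z)$. This set is saturated by Proposition 3.1.1.

*Case 1.* For $Y\in\frac12\Lambda$ the involution $\tau_Y$ preserves $\mathfrak g$ and commutes with $\theta$. The space $\mathfrak a$ is maximal abelian in $\mathfrak p\cap\mathfrak q_Y$. Hence $G=KAH_Y$ (see [16, §7.1]), and $G\exp(iY).x_o=KA\exp(iY).x_o$.

*Case 2.* After a translation we have $\ell=0$. Lemma 1.3.2 gives $S\subseteq\Gamma+\overline\Omega$. Take $Y$ from Lemma 3.3.1, and put $p=\exp(iY).x_o$ and $C_0=S\cap\operatorname{co}(Y)$. By Lemma 3.3.2, $S=\Gamma+C_0$ and $Y\in\overline{C_0}$. Also $Y\ne0$, since $\mathfrak q_0=\mathfrak p$ contains no non-zero nilpotent elements and $z\notin X$.

For a face $F\ni Y$ we show that the following conditions are equivalent:

* (i) $C_0\cap F\ne\emptyset$.
* (ii) $G.z$ contains $\exp(iV).p$ for some nilpotent $V\in\mathfrak q_Y\cap\mathfrak g_F$.
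* (iii) $C_0$ contains the relative interior of $F$.

We use §1.4 with $\mathfrak a'=\mathfrak a_F$, and with $Y_0$ the projection of $F$ to $\mathfrak a_F^\perp$.

(i)⇒(ii). Let $Y'\in C_0\cap F$ and $\exp(iE)\exp(iY').x_o\in G.z$. Near $Y'$ the set $S$ lies in $\operatorname{co}(Y)$, so Lemma 1.3.1 gives $\mathfrak a_E\subseteq\mathfrak a_F$. If $F=\{Y\}$, then $E=0$ and we are done. In general, our point has the form $\iota(z')$.

Let $\mathcal A'$ be an alcove of $\mathfrak a'$ containing $Y'-Y_0$. By Corollary 2.2, the set $Y_0+(S'(z')\cap\mathcal A')$ is connected. It lies in $\Gamma+\operatorname{co}(Y)$ and contains $Y'$, so it lies in $F$. Thus
$$S'(z')\subseteq\Gamma'+(F-Y_0)\subseteq\Gamma'+\overline{\Omega'}.$$
Apply Lemmas 3.3.1 and 3.3.2 to $\mathfrak g'$. They give a point $Y_1\in F$ with $\exp(iY_1).x_o\in\overline{G.z}$, and a nilpotent $V\in\mathfrak q_{Y_1}\cap\mathfrak g_F$ with $\exp(iV)\exp(iY_1).x_o\in G.z$.

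Lemma 3.3.2 for $\mathfrak g$ now yields $Y\in\overline{C_0}\subseteq\operatorname{co}(Y_1)$. So $Y_1$ is a vertex of $F$. Conjugating by an element of $\mathcal W_F$, we obtain (ii).

(ii)⇒(iii). By (3.3.1), the points $\exp(itV).p$ with $t>0$ lie in $G.z$. They are images under $\iota$ of points converging to $\exp(i(Y-Y_0)).x_o'$. By (1.3.3) for $\mathfrak g'$, there are $Y_t\in C_0\cap F$ with $Y_t\to Y$.

For small $t$ we have $Y_t\notin\frac12\Lambda$. Otherwise $Y\in C_0\cap\frac12\Lambda$, and (i)⇒(ii) for the face $\{Y\}$ would put us in Case 1. So $\operatorname{co}(Y_t)\subseteq S$ by Proposition 3.2.3(1). The polytopes $\operatorname{conv}(\mathcal W_FY_t)$ cover the relative interior of $F$, which proves (iii).

The implication (iii)⇒(i) is trivial. Taking $F=\operatorname{co}(Y)$, we see that $C_0$ contains the interior of $\operatorname{co}(Y)$. The open segment between two points of $C_0$ lies in the relative interior of the smallest face containing both. So $C_0$ is convex, by (i)⇒(iii) and $\mathcal W$-invariance.

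*Case 3.* Suppose that $z$ is not as in Case 1 and that $S\ne\mathfrak a$. We have to show that $z\in\overline{\Xi_\ell}$ for some $\ell$. By Proposition 3.2.3(2), $S\cap\mathcal D=\emptyset$. We claim that
$$S\cap\tfrac12\Lambda\subseteq\Lambda.\tag{3.4.1}$$

Suppose that $Y\in(S\cap\frac12\Lambda)\setminus\Lambda$, and let $\exp(iE)\exp(iY).x_o\in G.z$. Then $E\ne0$, so $Y$ is not isolated in $S$ by Lemma 1.3.1. Hence $Y\in\Lambda+\overline\Omega$. After a translation, $Y\in\overline\Omega$, and all roots take values in $\{0,\pm\frac\pi2\}$ on $Y\neq0$.

This is impossible in type $BC_1$. In type $A_1$, the set $S$ contains a neighborhood of $Y$, and saturation gives $S=\mathfrak a$. So $r\ge2$.

We can arrange that $\dim\mathfrak a_E\ge2$. If this fails, then after conjugation by $\mathcal W$ we have $E\in\mathfrak g^\alpha+\mathfrak g^{2\alpha}$ with $\alpha$ simple. Choose a simple root $\gamma$ with $\langle\alpha,\gamma\rangle<0$, and $0\ne\eta\in\mathfrak g^\gamma$. One of the elements $\eta'=\eta\pm\theta\eta$ lies in $\mathfrak h_Y$. We may therefore replace $E$ by
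$$e^{t\operatorname{ad}\eta'}E=E+t[\eta,E]+O(t^2)\in\mathfrak n .$$
Since $[\eta,E]\ne0$, this element has the desired property for small $t\ne0$.

Now choose $0\ne\xi\in\mathfrak a_E$ with $\sum_{\beta(Y)=\pi/2}\beta(\xi)=0$. The roots in this sum span $\mathfrak a^*$, so one of them is positive on $\xi$ and another is negative. By Lemma 1.3.1, $S$ contains a curve $Y+t\xi+O(t^2)$. For small $t>0$ this curve lies neither in $\overline\Omega$ nor in $2Y+\overline\Omega$. By (3.2.1) it lies in $\mathcal D$. This contradiction proves (3.4.1).

By (3.2.1) and (3.4.1), the set $S$ is the disjoint union of its intersections with the sets $\ell+\overline\Omega$. These intersections are closed in $S$ and form a locally finite family. By Corollary 2.2, $S\subseteq\ell+\Gamma+\overline\Omega$ for a single $\ell$. After a translation, Lemmas 3.3.1 and 3.3.2 give $z\in\overline{\Xi_\ell}$. ∎

*Proof of Corollary 3.2.* Note that $Y\in S(\exp(iY).x_o)$. For $Y\in\frac12\Lambda$ use Case 1. For $Y\in(\ell+\overline\Omega)\setminus\frac12\Lambda$, translate by $-\ell$ and use Lemma 1.3.2 and Proposition 3.2.3(1). For $Y\in\mathcal D$ use Proposition 3.2.3(2). The last assertion follows because $\Omega\cap\frac12\Lambda=\{0\}$. ∎

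## 4. Examples: Symmetric matrices

Let $G=\mathrm{Sl}(n,\mathbb R)$. The map $g.x_o\mapsto gg^t$ identifies $X_{\mathbb C}$ with the complex symmetric matrices of determinant one. The fibers of $P$ are those of the characteristic polynomial. If $N$ is lower triangular, the horospherical coordinates of $Z$ are its *pivots*, the quotients of consecutive leading principal minors.

Consider a matrix on one of the orbits in Theorem 3.1(1), or in one of the domains $\Xi_\ell$. It is congruent over $\mathbb R$ to a diagonal matrix whose entries lie in a closed half-plane with $0$ on its boundary. So $\operatorname{Re}(cZ)$ is positive semidefinite for some $c$ with $|c|=1$. This is a closed condition, so it holds on $\overline{\Xi_\ell}$ as well. Our theorems now give the following.

**Proposition 4.1.** *Let $Z$ be a complex symmetric matrix of determinant one. Let $\lambda_1,\dots,\lambda_n\in\mathbb C$ have product one.*

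1. *The $\lambda_j$ are the eigenvalues of some $gZg^t$ with $g\in\mathrm{Sl}(n,\mathbb R)$ if and only if they are the pivots of some such matrix.*
2. *If $\operatorname{Re}(cZ)$ is not positive semidefinite for any $c$ with $|c|=1$, then every choice of the $\lambda_j$ occurs.*
3. *Let $Z=\operatorname{diag}(e^{iy_1},\dots,e^{iy_n})$, where the $y_j$ are real, $\sum y_j=0$ and $|y_j-y_k|\le\pi$. Suppose that not all differences $y_j-y_k$ lie in $\pi\mathbb Z$. Then the $\lambda_j$ occur if and only if they have arguments $x_j$ such that $(x_1,\dots,x_n)$ lies in the convex hull of the permutations of $(y_1,\dots,y_n)$.* ∎
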